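\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oO}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Subsonic Euler Flows through Infinitely Long Nozzles]
{Steady Subsonic Full Euler Flows through Infinitely Long Nozzles:
A Short Proof by Sliding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Deng, and Xiang on steady
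subsonic solutions of the full Euler equations in two-dimensional infinitely
long nozzles. For Crocco's stream function the system becomes
$A(\nabla\phi):D^2\phi=g(\phi)$, where the matrix function $A$ and the sonic
value of $|\nabla\phi|$ depend only on the adiabatic exponent. One sliding
lemma then gives uniqueness, positivity of the horizontal velocity, both far
field limits, and continuous dependence on the mass flux. The proof also shows
that the flows always approach the sonic state at the critical mass flux, which
is one of two alternatives in the original theorem.
\end{abstract}
\maketitle

\section{Introduction}

This paper treats steady subsonic flow of a polytropic gas in a plane nozzle of
infinite length. The density $\rho$, velocity $\bu=(u,v)$, and pressure $p$ obey
the full Euler equations
\begin{equation}\label{euler}
\dv(\rho\bu)=0,\qquad \dv(\rho\bu\otimes\bu)+\nabla p=0,\qquad
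\dv(\rho\bu\cB)=0 .
\end{equation}
With the adiabatic exponent $\gamma>1$, the Bernoulli function, the entropy
function, and the sound speed are
\[
\cB=\frac{|\bu|^2}{2}+\frac{\gamma p}{(\gamma-1)\rho},\qquad
\cS=\frac{\gamma p}{(\gamma-1)\rho^\gamma},\qquad
c=\sqrt{\frac{\gamma p}{\rho}} .
\]
The gas fills $\Omega=\{f_1(x_1)<x_2<f_2(x_1)\}$, whose walls are the graphs
$W_i=\{x_2=f_i(x_1)\}$. We assume that $f_1<f_2$, that
$\|f_i\|_{C^{2,\alpha}(\R)}<\infty$ for some $\alpha\in(0,1)$, and that
\begin{equation}\label{walls}
(f_1,f_2)\to(0,1)\ \text{ as }x_1\to-\infty,\qquad
(f_1,f_2)\to(a,b)\ \text{ as }x_1\to\infty,
\end{equation}
with $a<b$. A \emph{flow} is a solution of \eqref{euler} in
$C^1_{\rm loc}(\oO)$ with $\rho,p>0$. In any flow, $\cS$ and $\cB$ are constant
along streamlines, so it is natural to prescribe them upstream.

\medskip
{\bf Problem 1}. {\it Given $m>0$ and positive functions $S,B$ on $[0,1]$, find
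a flow that is tangent to the walls and satisfies
\begin{gather}
\int_{f_1(x_1)}^{f_2(x_1)}\rho u\,dx_2=m\qquad\text{for }x_1\in\R,\label{flux}\\
(\cS,\cB)(x_1,x_2)\to(S,B)(x_2)\qquad\text{as }x_1\to-\infty,\quad 0<x_2<1.
\label{data}
\end{gather}}

Write $\underline S=\min S$ and $\underline B=\min B$.

\begin{theorem}[Main Theorem]\label{main}
There is $\delta_0>0$, depending only on $\gamma$, $\Omega$, $\underline S$, and
$\underline B$, with the following property. Suppose that $0<\delta\le\delta_0$,
\begin{gather}
\|(S-\underline S,B-\underline B)\|_{C^{1,1}([0,1])}\le\delta,\label{small}\\
(SB^{-\gamma})'(0)\ge0,\qquad (SB^{-\gamma})'(1)\le0 .\label{sign}
\end{gather}
Then there is $\hat m\ge2\delta_0^{1/8}$ such that, for every
$m\in(\delta^{1/4},\hat m)$, {\rm Problem 1} has a solution
$(\rho,u,v,p)\in C^{1,\alpha}(\oO)$, and the following hold.
\begin{itemize}
\item[(i)] Subsonicity and direction of the flow:
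\begin{equation}\label{subsonic}
\sup_{\oO}(|\bu|^2-c^2)<0,\qquad u>0\ \text{ in }\oO .
\end{equation}

\item[(ii)] Far field behavior: Together with first derivatives,
\[
(\rho,u,v,p)\to
\begin{cases}
(\rho_0(x_2),u_0(x_2),0,p_0)&\text{as }x_1\to-\infty,\\
(\rho_1(x_2),u_1(x_2),0,p_1)&\text{as }x_1\to\infty,
\end{cases}
\]
uniformly for $x_2$ in compact subsets of $(0,1)$ and $(a,b)$, respectively.
The $p_i$ are positive constants, $u_i>0$, and
$\rho_i^\gamma=\gamma p_i/((\gamma-1)S(s))$, where $s$ is the upstream height of
the streamline whose limiting height is $x_2$. The two limits (the second as a
function of $x_2-a$) are determined by $m$, $S$, $B$, and $b-a$.

\item[(iii)] Uniqueness: No other solution of {\rm Problem 1} satisfies
\eqref{subsonic} and has far field behavior of the form {\rm(ii)}.

\item[(iv)] Critical mass flux:
\begin{equation}\label{critical}
\sup_{\oO}(|\bu|^2-c^2)\to0\qquad\text{as }m\uparrow\hat m .
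\end{equation}
\end{itemize}
\end{theorem}

This is Theorem 1.1 of Chen--Deng--Xiang \cite{CDX}, with a sharper part (iv).
They prove that either \eqref{critical} holds or the uniformly subsonic flows
cannot be continued past $\hat m$; we show that the first case always occurs. In
their formula for $\rho_1$ the entropy is written $S(x_2)$; its argument is the
upstream height, as in \cite[\S2.2]{CDX}.

The isentropic case is due to Xie--Xin \cite{XX}, who had earlier treated
irrotational flows \cite{XX0}. Large vorticity was admitted by Du--Xie--Xin
\cite{DXX} under a convexity condition, and by Chen--Huang--Wang--Xiang
\cite{CHWX} without it. The latter prescribe the upstream velocity in place of
$B$. They exclude stagnation by a shifting argument, estimate the pressure and
the flow angle, and pass to Lagrangian coordinates for uniqueness and the far
fields. Recently, Chen--Deng--You \cite{CDY} worked entirely in Lagrangian
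coordinates, with general piecewise smooth data, and continued the solution in
the amplitude of the walls until subsonicity or the lower bound for $\rho u$ is
lost. These later papers reach data that we do not consider.

Two choices make the present proof short. The first is to use Crocco's stream
function \cite{Crocco}, built from the reduced velocity of Munk--Prim \cite{MP}.
The data then enter the equation only through a source term $g(\phi)$.
Condition \eqref{sign} says that the two wall values are a subsolution and a
supersolution, and the subsonic cut-off is a convex combination of two matrices.
The second choice is to apply the sliding method of Berestycki--Nirenberg
\cite{BN} to \emph{two arbitrary solutions of the cut-off problem}, before
anything is known about their far fields. The resulting Lemma \ref{slide}
replaces the four energy arguments of \cite{CDX} (for the one-dimensionality of
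the limits, their identification, uniqueness, and the sign of $u$) and the
separate construction of the downstream state. It requires no Lagrangian
coordinates and no estimates of the pressure or the flow angle. Since it makes
the cut-off problem uniquely solvable, (iv) follows by continuity.

The ingredients have earlier sources. Sliding in unbounded domains with the help
of limits of translates is found in Berestycki--Caffarelli--Nirenberg
\cite{BCN}, and Hamel--Nadirashvili \cite{HN} used it for incompressible flows
in a strip. Vertical shifts in nozzles appear in \cite{CHWX} and in
Li--L\"u--Shahgholian--Xie \cite{LLSX}. The existence scheme of Section 3
(cut-off, exhaustion, and the planar gradient estimate) is that of
\cite{XX,CDX}, and the cut-off is a classical device \cite{Bers}. The only
results we use without proof are the textbook elliptic facts listed in Section 3.

In Section 2 we reduce Problem 1 to a scalar problem. Section 3 solves its
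cut-off version, and Section 4 contains the sliding lemma and its consequences.
Parts (i)--(iii) of Theorem \ref{main} are proved in Section 5, and part (iv) in
Section 6.

\section{Reformulation of the Problem for Crocco's Stream Function}

\subsection{Equations}
Put $k=1/(\gamma-1)$, $\bw=\bu/\sqrt{2\cB}$, and $T=1-|\bw|^2$. The definitions
of $\cS$ and $\cB$ give $\cS\rho^{\gamma-1}=\cB T$ and $(k+1)p=\rho\cB T$. Hence
\begin{equation}\label{state}
\rho=(\cB T/\cS)^k,\qquad \bu=\sqrt{2\cB}\,\bw,\qquad p=\cP T^{k+1},\qquad
\rho\bu=\cJ T^k\bw,
\end{equation}
where
\begin{equation}\label{PJ}
\cP=\frac{(\cS\cB^{-\gamma})^{-k}}{k+1},\qquad \cJ=\sqrt{2\cB}\,(\cB/\cS)^k .
\end{equation}
Since $c^2=(\gamma-1)\cB T$, we also have
\begin{equation}\label{mach}
|\bu|^2-c^2=(\gamma+1)\cB\,(|\bw|^2-w_*^2),\qquad
w_*=\sqrt{\frac{\gamma-1}{\gamma+1}} .
\end{equation}

Let $j(t)=t(1-t^2)^k$ and $j_*=j(w_*)$. For $0\le t<w_*$,
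\[
0<j'(t)=(1-t^2)^{k-1}(1-t^2/w_*^2)\le(1-t^2)^k\le1 .
\]
Thus $\bw\mapsto T^k\bw$ is a diffeomorphism from the disc $\{|\bw|<w_*\}$ onto
the disc $\{|\xi|<j_*\}$. Its Jacobian matrix is symmetric, with eigenvalues
$j'(|\bw|)$ and $T^k$ in $(0,1]$. Let $V$ be the inverse map, and set
\[
A(\xi)=2(k+1)\,(1-|V(\xi)|^2)^{-k-1}\,DV(\xi),\qquad |\xi|<j_* .
\]
Then $A$ is smooth and symmetric, $A\ge I$, and $A$ depends only on $\gamma$. We
write $A:D^2\phi=\sum_{i,l}A_{il}\phi_{x_ix_l}$.

\begin{lemma}\label{crocco}
Let $\phi$ be a $C^2$ function with $|\nabla\phi|<j_*$, and let $\cS,\cB$ be
positive $C^1$ functions of $\phi$. Define $\bw$ by
\begin{equation}\label{stream}
T^k\bw=(\phi_{x_2},-\phi_{x_1}),\qquad |\bw|<w_*,
\end{equation}
and $(\rho,\bu,p)$ by \eqref{state}. Then the first and third equations in
\eqref{euler} hold, and
\begin{equation}\label{identity}
\dv(\rho\bu\otimes\bu)+\nabla p
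=p\,\Big(\frac{d\ln\cP}{d\phi}-A(\nabla\phi):D^2\phi\Big)\nabla\phi .
\end{equation}
\end{lemma}

\begin{proof}
The entropy and Bernoulli functions of $(\rho,\bu,p)$ are the given $\cS$ and
$\cB$. Each of $\rho\bu$ and $\rho\bu\cB$ is a function of $\phi$ times
$(\phi_{x_2},-\phi_{x_1})$, so it is divergence free. Since
$\bu\cdot\nabla\cB=0$ and $\rho\cB=(k+1)p/T$, the left side of \eqref{identity}
divided by $p$ equals
\[
\nabla\ln\cP+\frac{2(k+1)}{T}\Big((\bw\cdot\nabla)\bw-\frac12\nabla|\bw|^2\Big).
\]
The expression in parentheses is
$(\partial_{x_1}w_2-\partial_{x_2}w_1)(-w_2,w_1)$. By \eqref{stream},
$(-w_2,w_1)=V(\nabla\phi)=T^{-k}\nabla\phi$, and therefore
$\partial_{x_1}w_2-\partial_{x_2}w_1=-DV(\nabla\phi):D^2\phi$. This gives
\eqref{identity}.
\end{proof}

\subsection{The upstream state}
From now on we assume \eqref{small}--\eqref{sign} with $\delta_0\le1$ small, and
$C$ denotes positive constants depending only on $\gamma$, $\underline S$, and
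$\underline B$. Let $P(s)$ and $J(s)$ be given by \eqref{PJ} with $S(s),B(s)$ in
place of $\cS,\cB$. Then $P\in C^{1,1}([0,1])$ and
\begin{equation}\label{Pbounds}
C^{-1}\le P,J\le C,\qquad |P'|\le C\delta,\qquad P'(0)\le0\le P'(1).
\end{equation}
By \eqref{state}, a parallel flow with data $S,B$ and constant pressure $p$ has
reduced speed and mass flux
\[
w(s;p)=\Big(1-\big(p/P(s)\big)^{\frac1{k+1}}\Big)^{1/2},\qquad
\mathfrak m(p)=\int_0^1J(s)\,j(w(s;p))\,ds .
\]
The function $w(\cdot\,;p)$ takes its values in $[0,w_*]$ exactly when
\[
p_-:=(1-w_*^2)^{k+1}\max P\ \le\ p\ \le\ \min P=:p_+ .
\]
For small $\delta_0$ we have $p_-<p_+$, and $\mathfrak m$ is continuous and
strictly decreasing on $[p_-,p_+]$. For $p$ in this interval, \eqref{Pbounds}
gives $\osc_s w^2\le C\delta$, so
\begin{equation}\label{osc}
\osc_{0\le s\le1}j(w(s;p))\le C\delta^{1/2}.
\end{equation}
The minimum of $j(w(\cdot\,;p_+))$ is $0$ and the maximum of $j(w(\cdot\,;p_-))$
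is $j_*$. Hence, for small $\delta_0$,
\[
\mathfrak m(p_+)\le C\delta^{1/2}<\delta^{1/4},\qquad
\bar m:=\mathfrak m(p_-)\ge C^{-1}>2\delta_0^{1/8}.
\]
In the rest of the paper, $m\in(\delta^{1/4},\bar m)$. Let $p_0\in(p_-,p_+)$ be
the solution of $\mathfrak m(p_0)=m$, and set
\[
\phi_0(s)=\int_0^sj(w(t;p_0))\,dt,\qquad \mu=\phi_0(1).
\]
Then $0<\phi_0'<j_*$ on $[0,1]$. Let $\kappa:[0,\mu]\to[0,1]$ be the inverse of
$\phi_0$, define
\[
g=(\ln P\circ\kappa)'=\Big(\frac{P'}{P\phi_0'}\Big)\circ\kappa
\qquad\text{on }[0,\mu],
\]
and extend $g$ to $\R$ by its values at the two endpoints.

\begin{lemma}\label{source}
The following statements hold.
\begin{itemize}
\item[(a)] $g$ is Lipschitz, locally uniformly in $m$, and $g(0)\le0\le g(\mu)$.
Both $\mu$ and $g\in L^\infty(\R)$ depend continuously on $m$.
\item[(b)] $\mu+\sup|g|\le Cm$.
\item[(c)] $\max\phi_0'\to j_*$ as $m\uparrow\bar m$.
\end{itemize}
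\end{lemma}

\begin{proof}
The number $p_0$ is continuous in $m$, and $\phi_0'(s)$ is a smooth positive
function of $(P(s),p_0)$. With \eqref{Pbounds} this gives (a). Since
$m=\int_0^1J\phi_0'\,ds$, we have $C^{-1}m\le\mu\le Cm$. By \eqref{osc} and
$\delta^{1/2}\le\delta_0^{1/4}m$, we get
$\phi_0'\ge\mu-C\delta^{1/2}\ge\mu/2$ for small $\delta_0$. So
$|g|\le C\delta/m\le Cm$, which proves (b). Part (c) holds because $p_0\to p_-$
as $m\uparrow\bar m$.
\end{proof}

\subsection{Reduction of Problem 1 to Problem 2}
Lemma \ref{crocco} leads to the following problem, in which no limit is
prescribed at infinity.

\medskip
{\bf Problem 2}. {\it Find $\phi\in C^2_{\rm loc}(\oO)$ such that
$\sup|\nabla\phi|<j_*$, $A(\nabla\phi):D^2\phi=g(\phi)$ in $\Omega$, and
\begin{equation}\label{bc}
0\le\phi\le\mu\ \text{ in }\Omega,\qquad \phi=0\ \text{ on }W_1,\qquad
\phi=\mu\ \text{ on }W_2 .
\end{equation}}

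We say that $\phi$ \emph{induces} the field $(\rho,\bu,p)$ of Lemma \ref{crocco}
with $\cS=S(\kappa(\phi))$ and $\cB=B(\kappa(\phi))$. By \eqref{identity}, a
solution of Problem 2 induces a flow tangent to the walls. The function
$\phi_0(x_2)$ induces the parallel flow with pressure $p_0$. So, again by
\eqref{identity}, it solves Problem 2 in the strip $\R\times(0,1)$.

\begin{proposition}\label{converse}
Suppose that a solution of {\rm Problem 1} satisfies \eqref{subsonic}, and that
$(v,p)\to(0,\tilde p)$ pointwise as $x_1\to-\infty$ for some constant
$\tilde p$. Then it is induced by a solution of {\rm Problem 2}.
\end{proposition}

\begin{proof}
As $\cJ$ is constant along streamlines, $T^k\bw=\rho\bu/\cJ$ is divergence free.
So \eqref{stream} holds for some $\phi\in C^2_{\rm loc}(\oO)$ that equals $0$ on
$W_1$ and a constant $\tilde\mu$ on $W_2$. Since $\phi_{x_2}>0$ in $\oO$, we have
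$0\le\phi\le\tilde\mu$, and each level set is a graph over the whole $x_1$-axis,
hence a single streamline. Thus $\cS=\tilde S(\phi)$ and $\cB=\tilde B(\phi)$.
Restriction to the section $x_1=0$ shows that $\tilde S,\tilde B$ are positive
and $C^1$ on $[0,\tilde\mu]$. In particular $\cB$ and $\cJ$ are bounded, and
\eqref{subsonic} and \eqref{mach} give $\sup|\nabla\phi|<j_*$.

By \eqref{data} and \eqref{state}, $\bw(x_1,s)\to(w(s;\tilde p),0)$ as
$x_1\to-\infty$ for $0<s<1$, so $\tilde p\in[p_-,p_+]$. Dominated convergence in
\eqref{flux} gives $\mathfrak m(\tilde p)=m$, that is, $\tilde p=p_0$.
Integrating $\phi_{x_2}$ in the same way gives $\tilde\mu=\mu$ and
$\phi(x_1,s)\to\phi_0(s)$. Now \eqref{data} says that $\tilde S=S\circ\kappa$
and $\tilde B=B\circ\kappa$. The equation for $\phi$ follows from
\eqref{identity}, because $\nabla\phi\ne0$.
\end{proof}

\section{Existence of Solutions of a Cut-off Problem}

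Fix $r\in(0,j_*)$. Choose $\chi\in C_c^\infty(\{|\xi|<j_*\})$ with
$0\le\chi\le1$ and $\chi=1$ for $|\xi|\le r$, and put $A_r=\chi A+(1-\chi)I$.
This matrix function is smooth and Lipschitz on $\R^2$, and
$I\le A_r\le\Lambda I$ with $\Lambda=\Lambda(r,\gamma)$.

\medskip
{\bf Problem 3}. {\it Find $\phi\in C^2_{\rm loc}(\oO)$ satisfying \eqref{bc} and
\begin{equation}\label{cut}
A_r(\nabla\phi):D^2\phi=g(\phi)\qquad\text{in }\Omega .
\end{equation}}

In Sections 3 and 4, a \emph{nozzle} is a horizontal translate of the original
domain or one of the strips $\Omega_0=\R\times(0,1)$ and
$\Omega_1=\R\times(a,b)$. We study Problem 3 in all of these, with the same $g$
and $\mu$, and keep the notation $\Omega,f_i,W_i$. Put
$\Omega(t,R)=\Omega\cap\{|x_1-t|<R\}$.

We use the weak maximum principle, the local Schauder estimates and regularity
up to the boundary \cite[Chapters 3 and 6]{GT}, and three further classical
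facts.

\begin{itemize}
\item[(F1)] \emph{The planar gradient estimate} (\cite{Nirenberg};
\cite[Theorem 12.4]{GT} and its extension to the boundary in \cite[\S12.2]{GT}).
Let $I\le M(x)\le\Lambda I$ be symmetric, and let
$z\in C^2(\overline{\Omega(t,2)})$ be constant on each wall. Then
\[
\|z\|_{C^{1,\beta}(\Omega(t,1))}\le C_0\sup_{\Omega(t,2)}\big(|z|+|M:D^2z|\big),
\]
where $\beta\in(0,1)$ and $C_0$ depend only on $\Lambda$, $\|f_i\|_{C^2}$, and
$\inf(f_2-f_1)$.

\item[(F2)] \emph{Solvability in bounded domains} (\cite[Theorem 11.4]{GT} with
the global estimate of \cite[\S12.2]{GT}). Let $M(\xi)$ be smooth and uniformly
elliptic, and let $h$ be bounded and Lipschitz. In a bounded planar
$C^{2,\alpha}$ domain $U$, the equation $M(\nabla z):D^2z=h(z)$ has a solution
in $C^{2,\alpha}(\overline U)$ for any $C^{2,\alpha}$ Dirichlet data.

\item[(F3)] \emph{Positivity} (\cite[\S3.2 and Corollary 9.25]{GT}). Let
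$L=M:D^2+\mathbf b\cdot\nabla+d$ be uniformly elliptic with bounded coefficients
in a connected open set $U$, with $d$ of any sign. Let $z\in C^2(U)$, $z\ge0$,
$z\not\equiv0$, and $Lz\le0$. Then $z>0$ in $U$. If $z$ vanishes at a boundary
point near which $\partial U$ is $C^2$ and $z$ is $C^1$, its inner normal
derivative there is positive. If $Lz=0$ and $K\subset U$ is compact, then
$\sup_Kz\le C_K\inf_Kz$, where $C_K$ depends only on $K$, $U$, and the
ellipticity and coefficient bounds.
\end{itemize}

\begin{proposition}\label{exist}
{\rm Problem 3} has a solution in every nozzle. Its solutions are bounded in
$C^{2,\alpha}(\oO)$, locally uniformly in $m$, and satisfy
\begin{gather}
\sup|\nabla\phi|\le C_r\,m,\label{grad}\\
0<\phi<\mu\ \text{ in }\Omega,\qquad \phi_{x_2}>0\ \text{ on }\partial\Omega,
\label{strict}
\end{gather}
where $C_r$ depends only on $r$, $\gamma$, $\Omega$, $\underline S$, and
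$\underline B$.
\end{proposition}

\begin{proof}
1. {\it Estimates.} By (F1) and Lemma \ref{source}(b), a solution satisfies
$\|\phi\|_{C^{1,\beta}(\Omega(t,1))}\le C_rm$ for all $t$, which gives
\eqref{grad}. So $A_r(\nabla\phi)$ is bounded in $C^\beta$ and $g(\phi)$ in
$C^{0,1}$, and the Schauder estimates bound $D^2\phi$. Then $A_r(\nabla\phi)$ is
bounded in $C^{0,1}$, and a second application bounds $\phi$ in $C^{2,\alpha}$.
The bound in $\Omega(t,1)$ uses \eqref{bc} and \eqref{cut} only in
$\Omega(t,4)$.

2. {\it Existence.} Take bounded $C^{2,\alpha}$ domains $U_n$ with
$\Omega(0,n)\subset U_n\subset\Omega$. By (F2), equation \eqref{cut} has a
solution $\phi^{(n)}$ in $U_n$ with boundary values
$\mu(x_2-f_1)/(f_2-f_1)\in[0,\mu]$. The right side of \eqref{cut} is
$g(\mu)\ge0$ on $\{\phi^{(n)}>\mu\}$ and $g(0)\le0$ on $\{\phi^{(n)}<0\}$, so
both sets are empty by the weak maximum principle. By Step 1, a subsequence
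converges in $C^2_{\rm loc}(\oO)$ to a solution of Problem 3.

3. {\it Strict inequalities.} Let $\phi$ be any solution and $\ell$ the
Lipschitz constant of $g$. From $g(0)\le0\le g(\mu)$ we get
$-\ell(\mu-\phi)\le g(\phi)\le\ell\phi$. Hence both $z=\phi$ and $z=\mu-\phi$
satisfy $A_r(\nabla\phi):D^2z-\ell z\le0$. Since the walls are graphs on which
$\phi$ is constant, (F3) gives \eqref{strict}.
\end{proof}

By flattening the walls and reflecting, we extend each solution to $\R^2$ with a
comparable $C^{2,\alpha}$ norm. The extension serves only to give a meaning to
convergence on varying domains.

\begin{lemma}\label{compact}
Let $\phi^{(n)}$ solve {\rm Problem 3} in a fixed nozzle for the mass fluxes
$m_n\to m\in(\delta^{1/4},\bar m)$, and let $t_n\in\R$. Along a subsequence, the
functions $f_i(\cdot+t_n)$ converge locally uniformly to the walls of a nozzle,
and $\phi^{(n)}(\cdot+t_ne_1)$ converges in $C^2_{\rm loc}(\R^2)$ to a solution
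of {\rm Problem 3} in that nozzle for the mass flux $m$.
\end{lemma}

\begin{proof}
We may assume that $t_n$ converges in $[-\infty,\infty]$. Then the walls converge,
by continuity or by \eqref{walls}. Proposition \ref{exist} and the
Arzel\`a--Ascoli theorem give the limit function, and \eqref{bc} and \eqref{cut}
pass to the limit by Lemma \ref{source}(a).
\end{proof}

\section{Uniqueness and Far Field Behavior for {\bf Problem 3}}

Let $\phi$ and $\psi$ solve Problem 3 in the same nozzle for the same $m$. For
$\tau>0$, put
\[
\phi^\tau=\phi(\cdot+\tau e_2),\qquad z_\tau=\phi^\tau-\psi,\qquad
G_\tau=\{f_1(x_1)<x_2<f_2(x_1)-\tau\}.
\]
In $G_\tau$ we have
\begin{equation}\label{linear}
A_r(\nabla\phi^\tau):D^2z_\tau
+\big(A_r(\nabla\phi^\tau)-A_r(\nabla\psi)\big):D^2\psi
-\big(g(\phi^\tau)-g(\psi)\big)=0 .
\end{equation}
Since $A_r$ and $g$ are Lipschitz and $D^2\psi$ is bounded, this is a linear
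equation $Lz_\tau=0$ as in (F3), with bounds independent of $\tau$.

\begin{lemma}[Sliding]\label{slide}
For every $\tau>0$, $z_\tau\ge0$ in $G_\tau$.
\end{lemma}

\begin{proof}
The set of $\tau>0$ for which the assertion fails is open. It is bounded, because
$G_\tau$ is empty for large $\tau$. Suppose that it is not empty, and let
$\tau>0$ be its supremum. Then $z_\tau\ge0$ in $G_\tau$, and there are
$\tau_n\to\tau$ and $(t_n,s_n)\in G_{\tau_n}$ with $z_{\tau_n}(t_n,s_n)<0$. We
may assume that $s_n\to s$. Apply Lemma \ref{compact} to the translates of $\phi$
and $\psi$ by $t_n$, and keep the same notation for the limiting nozzle and
solutions. For these,
\[
z_\tau\ge0\ \text{ in }G_\tau,\qquad z_\tau(0,s)\le0,\qquad
f_1(0)\le s\le f_2(0)-\tau .
\]
Consider the segment $\{0\}\times[f_1(0),f_2(0)-\tau]$. The limits solve
Problem 3, so they satisfy \eqref{strict}. Hence $\psi=0<\phi^\tau$ at the lower
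end of the segment, and $\psi<\mu=\phi^\tau$ at the upper end. Thus $z_\tau>0$ at
both ends, and $(0,s)$ is a zero of $z_\tau$ inside $G_\tau$. By \eqref{linear}
and (F3), $z_\tau$ vanishes on the component of $G_\tau$ containing $(0,s)$. That
component contains the open segment, so $z_\tau$ vanishes at its ends, a
contradiction.
\end{proof}

\begin{proposition}\label{unique}
In every nozzle, {\rm Problem 3} has exactly one solution $\phi$. Moreover:
\begin{itemize}
\item[(a)] $\phi_{x_2}>0$ in $\oO$.
\item[(b)] The solutions in $\Omega_0$ and $\Omega_1$ depend only on $x_2$. The
solution in the original nozzle tends to them, with its first and second
derivatives, as $x_1\to-\infty$ and $x_1\to\infty$, uniformly for $x_2$ in
compact subsets of $(0,1)$ and $(a,b)$, respectively.
\item[(c)] $N_r(m):=\sup_\Omega|\nabla\phi|$ is continuous on
$(\delta^{1/4},\bar m)$.
\end{itemize}
\end{proposition}

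\begin{proof}
Letting $\tau\to0$ in Lemma \ref{slide} gives $\phi\ge\psi$, and by symmetry
$\phi=\psi$.

(a) Take $\psi=\phi$. Lemma \ref{slide} gives $\phi_{x_2}\ge0$. Given a compact
$K\subset\Omega$, choose a connected open set $U$ with
$K\subset U\Subset\Omega$. For small $\tau$, the Harnack inequality in (F3)
applies to $z_\tau/\tau$ in $U$, with a constant independent of $\tau$. In the
limit, $\sup_K\phi_{x_2}\le C_K\inf_K\phi_{x_2}$. An interior zero of
$\phi_{x_2}$ would therefore force $\phi_{x_2}\equiv0$, contrary to \eqref{bc}.
On the walls, use \eqref{strict}.

(b) A strip is invariant under horizontal translations, and hence so is its
unique solution. By Lemma \ref{compact}, every sequence $t_n\to-\infty$ has a
subsequence along which $\phi(\cdot+t_ne_1)$ converges in $C^2_{\rm loc}$ to the
solution in $\Omega_0$. So the whole family of translates converges in
$C^2_{\rm loc}(\Omega_0)$. The same argument applies downstream.

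(c) Let $\phi^{(n)}$ be the solutions for $m_n\to m$. We claim that
$\nabla\phi^{(n)}\to\nabla\phi$ uniformly in $\Omega$. If not, then along a
subsequence $|\nabla\phi^{(n)}-\nabla\phi|\ge\varepsilon>0$ at points
$(t_n,s_n)\in\Omega$. Translating both $\phi^{(n)}$ and $\phi$ by $t_n$, we
obtain from Lemma \ref{compact} two different solutions in one nozzle for the
same $m$. This contradicts uniqueness.
\end{proof}

\section{Proof of Parts (i)--(iii) of Theorem \ref{main}}

We return to the original nozzle. Let $\cM$ be the set of
$m\in(\delta^{1/4},\bar m)$ for which Problem 2 has a solution. A function with
$\sup|\nabla\phi|\le r$ solves Problem 2 if and only if it solves Problem 3 with
the cut-off $A_r$. Taking $r=j_*/2$ in \eqref{grad}, and decreasing $\delta_0$ a
last time so that $2C_r\delta_0^{1/8}\le r$, we obtain
\begin{equation}\label{start}
(\delta^{1/4},2\delta_0^{1/8}]\subset\cM .
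\end{equation}

\begin{proposition}\label{flows}
For $m\in\cM$, the solution $\phi$ of {\rm Problem 2} is unique, and
$N(m):=\sup|\nabla\phi|\ge\max\phi_0'$. The induced flow belongs to
$C^{1,\alpha}(\oO)$, solves {\rm Problem 1}, and has properties {\rm(i)--(iii)}
of Theorem {\rm\ref{main}}.
\end{proposition}

\begin{proof}
Two solutions of Problem 2 solve the same Problem 3 if $r$ is close to $j_*$, so
they coincide. With Proposition \ref{converse}, this proves (iii).

Now take $r=\max\{N(m),\max\phi_0'\}$. Then $\phi$ and $\phi_0$ are the solutions
of Problem 3 in $\Omega$ and $\Omega_0$. Let $\phi_1(x_2)$ be the solution in
$\Omega_1$. By Proposition \ref{unique}, $\phi$ tends to $\phi_0$ upstream and to
$\phi_1$ downstream, and so $0<\phi_i'\le N(m)$.

The induced flow is a $C^{1,1}$ function of
$(\phi,\nabla\phi)\in[0,\mu]\times\{|\xi|\le r\}$. It therefore lies in
$C^{1,\alpha}(\oO)$ and converges, with first derivatives, to the flows induced
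by $\phi_0$ and $\phi_1$. These depend only on $x_2$ and have $u>0$ and $v=0$, so
their pressures are constant by the momentum equation. Their entropy and
Bernoulli functions are $S(s)$ and $B(s)$ with $s=\kappa(\phi_i(x_2))$. By
uniqueness in the strip, $\phi_1(a+\cdot)$ is the only solution of Problem 2 in
$\R\times(0,b-a)$, so it is determined by $m$, $S$, $B$, and $b-a$. This proves
(ii) and \eqref{data}.

Property (i) follows from \eqref{mach}, $N(m)<j_*$, and
$\rho u=\cJ\phi_{x_2}>0$. Finally, \eqref{flux} holds because
\[
\int_{f_1}^{f_2}\rho u\,dx_2=\int_0^\mu J(\kappa(t))\,dt
=\int_0^1J\phi_0'\,ds=m .\qedhere
\]
\end{proof}

\section{The Critical Mass Flux}

By uniqueness for Problem 3, for each $r\in(0,j_*)$,
\[
\cM_r:=\{m\in\cM:N(m)\le r\}=\{m\in(\delta^{1/4},\bar m):N_r(m)\le r\},
\]
and $N=N_r$ on this set. Since $N_r$ is continuous, $\cM=\bigcup_r\{N_r<r\}$ is
open, and each $\cM_r$ is relatively closed in $(\delta^{1/4},\bar m)$. Also,
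$\cM_r$ stays away from $\bar m$, by Lemma \ref{source}(c) and the inequality
$N(m)\ge\max\phi_0'$.

Let $(\delta^{1/4},\hat m)$ be the component of $\cM$ that contains the interval
in \eqref{start}. Then $2\delta_0^{1/8}<\hat m\le\bar m$, and Proposition
\ref{flows} gives existence and (i)--(iii) for all $m\in(\delta^{1/4},\hat m)$.
Since $\hat m\notin\cM$, the point $\hat m$ is not in the closure of any $\cM_r$.
In other words, $N(m)\to j_*$, and hence $\sup|\bw|\to w_*$, as
$m\uparrow\hat m$. By \eqref{mach} and $\cB\le\max B$, this gives
\eqref{critical}. Theorem \ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BCN} H. Berestycki, L. Caffarelli, and L. Nirenberg,
Monotonicity for elliptic equations in unbounded Lipschitz domains,
{\it Comm. Pure Appl. Math.} {\bf 50} (1997), 1089--1111.

\bibitem{BN} H. Berestycki and L. Nirenberg,
On the method of moving planes and the sliding method,
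{\it Bol. Soc. Brasil. Mat.} {\bf 22} (1991), 1--37.

\bibitem{Bers} L. Bers,
Existence and uniqueness of a subsonic flow past a given profile,
{\it Comm. Pure Appl. Math.} {\bf 7} (1954), 441--504.

\bibitem{CDX} G.-Q. Chen, X. Deng, and W. Xiang,
Global steady subsonic flows through infinitely long nozzles for the full Euler
equations, {\it SIAM J. Math. Anal.} {\bf 44} (2012), 2888--2919;
arXiv:1201.0291.

\bibitem{CHWX} G.-Q. Chen, F.-M. Huang, T.-Y. Wang, and W. Xiang,
Steady Euler flows with large vorticity and characteristic discontinuities in
arbitrary infinitely long nozzles, {\it Adv. Math.} {\bf 346} (2019), 946--1008.

\bibitem{CDY} J. Chen, X. Deng, and X. You,
Steady Euler flows with contact discontinuities in infinitely long nozzles,
arXiv:2607.04804 (2026).

\bibitem{Crocco} L. Crocco,
Eine neue Stromfunktion f\"ur die Erforschung der Bewegung der Gase mit Rotation,
{\it Z. Angew. Math. Mech.} {\bf 17} (1937), 1--11.

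\bibitem{DXX} L. Du, C. Xie, and Z. Xin,
Steady subsonic ideal flows through an infinitely long nozzle with large
vorticity, {\it Comm. Math. Phys.} {\bf 328} (2014), 327--354.

\bibitem{GT} D. Gilbarg and N. S. Trudinger,
{\it Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, Berlin, 1983.

\bibitem{HN} F. Hamel and N. Nadirashvili,
Shear flows of an ideal fluid and elliptic equations in unbounded domains,
{\it Comm. Pure Appl. Math.} {\bf 70} (2017), 590--608.

\bibitem{LLSX} C. Li, Y. L\"u, H. Shahgholian, and C. Xie,
Analysis on the steady Euler flows with stagnation points in an infinitely long
nozzle, arXiv:2203.08375.

\bibitem{MP} M. Munk and R. Prim,
On the multiplicity of steady gas flows having the same streamline pattern,
{\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 33} (1947), 137--141.

\bibitem{Nirenberg} L. Nirenberg,
On nonlinear elliptic partial differential equations and H\"older continuity,
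{\it Comm. Pure Appl. Math.} {\bf 6} (1953), 103--156.

\bibitem{XX0} C. Xie and Z. Xin,
Global subsonic and subsonic-sonic flows through infinitely long nozzles,
{\it Indiana Univ. Math. J.} {\bf 56} (2007), 2991--3023.

\bibitem{XX} C. Xie and Z. Xin,
Existence of global steady subsonic Euler flows through infinitely long nozzles,
{\it SIAM J. Math. Anal.} {\bf 42} (2010), 751--784.

\end{thebibliography}
\end{document}
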